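\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\AZ}{{\mathcal A}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Cw}{\dot C_{\frac23(d-s),\frac32}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Capacities of Cantor sets for analytic kernels]{Calder\'on-Zygmund capacities of Cantor sets for arbitrary analytic kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any non zero real analytic kernel on $\R^d\setminus\{0\}$, homogeneous of degree $-s$, with $0<s<d$. We compute, up to constants, the capacity associated with $K$ on a class of Cantor sets which contains the corner sets and allows cubes of different sizes in each generation. No ellipticity, parity or growth condition is imposed. For odd kernels the capacity is always comparable to $\Cw$. The result holds in every quasi-analytic class of kernels and, when $s<d-1$, in no other Denjoy-Carleman class.
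\end{abstract}

\maketitle

\section{Introduction}

Tolsa \cite{T} proved that, on corner Cantor sets, the capacity associated with the Riesz kernel $x/|x|^{s+1}$ is comparable to the non linear capacity $\Cw$. In this paper we show that the same is true for every non zero odd analytic kernel, and on a larger class of sets. We also find the formula for kernels which are not odd. The last section lists some questions that remain open.

We begin with the definitions. Let $d\geq2$ and $0<s<d$. A \emph{kernel} is a $C^\infty$ function $K:\R^d\setminus\{0\}\to\C^l$ which is homogeneous of degree $-s$. The scalar case $l=1$ is allowed. A complex distribution $T$ is \emph{admissible} for a compact set $E$ if $\supp T\subset E$ and $\|K*T\|_{L^\infty(\R^d)}\leq1$. We set
$$\gamma_K(E)=\sup\{|\langle T,1\rangle|:\ T\text{ admissible for }E\},$$
and we define $\gamma_{K,+}(E)$ in the same way, using positive measures only. For the Riesz kernel one writes $\gamma_s$. By Wolff's theorem \cite[Chapter 4]{AH}, $\Cw(E)$ is comparable to the supremum of $\nu(E)$ over the positive measures $\nu$ on $E$ such that
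$$W^\nu(x):=\int_0^\infty\Bigl(\frac{\nu(B(x,r))}{r^s}\Bigr)^2\frac{dr}r\leq1\qquad\text{for all }x\in E.$$

The inequality $\gamma_s\gtrsim\Cw$ holds for all $s$ and all compact sets \cite{ENV}. The converse is conjectured for non integer $s$. It was proved by Mateu, Prat and Verdera \cite{MPV} for $0<s<1$, and by Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} for $d-1<s<d$, after the work \cite{RT} on uniformly disconnected sets. For general $s$ the converse is known on the corner sets \cite{MT,T} and on the regularized sets of Eiderman and Volberg \cite{EV}.

Our Cantor sets are the following. Fix $0<\delta<1$ and let $Q^0=[0,1]^d$. A \emph{pattern} is a finite family $\PP$ of closed cubes in $Q^0$, with sides parallel to the axes and side lengths $\ell(P)>0$, such that:
\begin{itemize}
\item[(P1)] $\dist(P,P')\geq\delta$ for distinct $P,P'\in\PP$;
\item[(P2)] $\delta\,\ell(P')\leq\ell(P)\leq1/2$ for all $P,P'\in\PP$;
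\item[(P3)] for each unit vector $e$ there are $P,P'\in\PP$ with $e\cdot(x-x')\geq\delta$ for all $x\in P$, $x'\in P'$.
\end{itemize}
By a \emph{homothety} we mean a map $x\mapsto\rho x+v$ with $\rho>0$. Let $\PP_1,\PP_2,\ldots$ be any sequence of patterns, and put $\Delta_0=\{Q^0\}$. To obtain $\Delta_n$, replace each $Q\in\Delta_{n-1}$ by the image of $\PP_n$ under the homothety that maps $Q^0$ onto $Q$. Set
$$E_N=\bigcup_{Q\in\Delta_N}Q,\qquad E_\infty=\bigcap_NE_N,\qquad\theta_n=\Bigl(\sum_{Q\in\Delta_n}\ell(Q)^s\Bigr)^{-1}.$$
The sets of \cite{T} arise when $\PP_n$ consists of the $2^d$ corner cubes of side $\lambda_n\leq\tau_0<1/2$. In that case one can take $\delta=1-2\tau_0$, and $\theta_n=2^{-nd}(\lambda_1\cdots\lambda_n)^{-s}$.

\begin{theorem}\label{teo1}
Let $K\not\equiv0$ be an odd kernel which is real analytic in $\R^d\setminus\{0\}$. For every sequence of patterns and every $0\leq N\leq\infty$,
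$$\gamma_K(E_N)\approx\gamma_{K,+}(E_N)\approx\Cw(E_N)\approx\Bigl(\sum_{n=0}^N\theta_n^2\Bigr)^{-1/2},$$
with constants depending only on $d$, $s$, $\delta$ and $K$.
\end{theorem}

For the Riesz kernel and corner sets this is \cite[Theorem 1.1]{T}. Here are some other cases, related to the problems in \cite[Section 6]{T}.
\begin{itemize}
\item The $2^d$ corner cubes of each step may have different, mutually comparable, sizes. Two cubes of the $n$-th generation can then differ in size by a factor exponential in $n$. This answers Tolsa's question on non homogeneous corner sets, for all $0<s<d$, when the same pattern is used throughout each generation.
\item The single component $x_1/|x|^{s+1}$ gives the same capacity as the whole Riesz kernel, without any growth condition on the distributions.
\item If $\Phi$ is an invertible linear map, then $\gamma_s(\Phi E_N)\approx\gamma_s(E_N)$. To see this, take $K(x)=\Phi x/|\Phi x|^{s+1}$.
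\end{itemize}

Theorem \ref{teo1} follows from a more general statement. Let $(M_j)_{j\geq0}$ be a logarithmically convex sequence with $M_0=1$ and $M_{j+1}\geq(j+1)M_j$. A kernel is \emph{of class $(M_j)$} if, for some $C$ and all multi-indices $\alpha$,
\begin{equation}\label{eqclass}
|\partial^\alpha K(x)|\leq C^{|\alpha|+1}M_{|\alpha|}\,|x|^{-s-|\alpha|}.
\end{equation}
The class is \emph{quasi-analytic} if $\sum_jM_j/M_{j+1}=\infty$. Real analytic kernels correspond to $M_j=j!$.

For $N<\infty$, let $\mu$ be the probability measure which spreads the mass $\theta_N\ell(Q)^s$ uniformly over each $Q\in\Delta_N$. For $x\in E_N$ and $n\leq N$, let $Q_n(x)$ be the cube of $\Delta_n$ containing $x$. Define
$$\beta_n=\int\!\!\int_{Q_n(x)\setminus Q_{n+1}(x)}K(x-y)\,d\mu(y)\,d\mu(x),\qquad0\leq n<N,$$
and
$$\AZ_N=\Bigl(\sum_{n=0}^N\theta_n^2\Bigr)^{1/2}+\max_{0\leq p\leq q\leq N}\Bigl|\sum_{p\leq n<q}\beta_n\Bigr|.$$

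\begin{theorem}\label{teo2}
Let $K\not\equiv0$ be any kernel in a quasi-analytic class. For every sequence of patterns and every $N<\infty$,
$$\gamma_K(E_N)\approx\gamma_{K,+}(E_N)\approx\AZ_N^{-1},$$
with constants depending only on $d$, $s$, $\delta$ and $K$.
\end{theorem}

If $K$ is odd, all the $\beta_n$ vanish. If $K(x)=|x|^{-s}$, then $\beta_n\approx\theta_n$ and we recover the classical value $(\sum_n\theta_n)^{-1}$. Thus the linear and the non linear formula are two cases of the same one. For $s<d-1$, the regularity assumption is optimal.

\begin{theorem}\label{teo3}
Let $0<s<d-1$, and suppose that $(M_j)$ is not quasi-analytic. Then there are an odd kernel $K\not\equiv0$ of class $(M_j)$ and a sequence of patterns such that $\theta_n=1$ for all $n$ and $\gamma_{K,+}(E_\infty)>0$.
\end{theorem}

Let us describe earlier work on other kernels. For $d=2$ and $s=1$, some capacities with scalar kernels have been compared with analytic capacity by the curvature method \cite{MPV2,CMPT}. On separated self-similar sets, Chousionis and Mattila \cite{CM} gave a criterion for the $L^2$ unboundedness of singular integrals, and Chousionis and Urba\'nski \cite{CU} used analyticity to show that principal values fail to exist. David \cite{D} and Chousionis \cite{C} built non analytic kernels which are bounded on certain self-similar sets, and Theorem \ref{teo3} is in their spirit. Jaye and Nazarov \cite{JN} showed that the analytic kernel $\bar z/z^2$ is bounded on a purely unrectifiable Cantor set of finite length with unbounded branching. So some restriction on the sets is needed in Theorem \ref{teo1}.

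The lower bounds in \cite{T} come from the sign of the Riesz kernel near the corners of a cube. We replace this by unique continuation. If the potential of $\mu$ oscillated too little on a cube, a blow-up of $\mu$ would be invariant under the homotheties between the sons of that cube, and this is impossible. Unique continuation also allows us to localize admissible distributions without ellipticity.

Several other ingredients are borrowed. The induction in Section \ref{secmain} is that of \cite{MTV,MT}. Selecting dominant scales, and comparing the potential at corresponding points of two cubes, are ideas found in \cite{EV}. For the blow-up scheme see \cite{JNRT}. Lemma \ref{lemhol} is a form of Holmgren's theorem (compare \cite[Chapter 8]{H}), and the use of \eqref{eqslow} follows the division argument of Ehrenpreis and Malgrange.

In Section \ref{secwolff} we estimate $\Cw(E_N)$. Theorem \ref{teo2} is proved in Sections \ref{secprel}, \ref{seclow} and \ref{secup}, and Theorem \ref{teo3} in Section \ref{secex}. Together, Section \ref{secwolff} and Theorem \ref{teo2} give Theorem \ref{teo1} for finite $N$. The case $N=\infty$ follows because the capacities are monotone, and the conditions $\|K*\nu\|_\infty\leq1$ and $W^\nu\leq1$ on $E_\infty$ pass to weak limits of positive measures.

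From now on $N$ is finite. The constants $c,C$, and those implicit in $\lesssim$ and $\approx$, may depend on $d$, $s$, $\delta$ and $K$, but never on $N$ or on the patterns.

\section{Proof of $\Cw(E_N)\approx\bigl(\sum_{n=0}^N\theta_n^2\bigr)^{-1/2}$}\label{secwolff}

Write $\Delta=\bigcup_{n\leq N}\Delta_n$. Since $\theta_n^{-1}=\prod_{j\leq n}\sum_{P\in\PP_j}\ell(P)^s$, we have
$$\mu(Q)=\theta_n\,\ell(Q)^s\qquad\text{for }Q\in\Delta_n,\ n\leq N.$$
By (P1), each cube has at most $C$ sons. By (P1) and (P2), there is $c_0>0$ such that, whenever $P$ is a son of $Q$,
\begin{equation}\label{eqson}
\mu(P)\geq c_0\,\mu(Q),\qquad\dist(P,E_N\setminus P)\geq\delta\,\ell(Q).
\end{equation}

Fix $x\in E_N$ and put $\ell_n=\ell(Q_n(x))$. If $r\leq\ell_{n-1}$, then $B(x,r)\cap E_N$ is contained in an ancestor of $Q_n(x)$ which is at most $C$ generations above it. Therefore
$$\mu(B(x,r))\lesssim\begin{cases}1&\text{if }r\geq1,\\ \theta_n\ell_n^s&\text{if }\ell_n\leq r\leq\ell_{n-1},\\ \theta_N\ell_N^{s-d}r^d&\text{if }r\leq\ell_N.\end{cases}$$
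It follows that
\begin{equation}\label{eqgrowth}
\mu(B(x,r))\lesssim r^s\max_{n\leq N}\theta_n\qquad\text{for all }x\in\R^d,\ r>0,
\end{equation}
and that $W^\mu\lesssim\sum_n\theta_n^2$ on $E_N$. This gives the lower bound for $\Cw(E_N)$.

Conversely, let $\nu$ be a measure on $E_N$ with $W^\nu\leq1$ on $E_N$. We use the disjoint ranges $\sqrt d\,\ell_n<r<2\sqrt d\,\ell_n$ in the definition of $W^\nu(x)$, and then H\"older's inequality:
$$\nu(E_N)\geq\int W^\nu d\nu\gtrsim\sum_{n=0}^N\sum_{Q\in\Delta_n}\frac{\nu(Q)^3}{\ell(Q)^{2s}}\geq\nu(E_N)^3\sum_{n=0}^N\theta_n^2.$$
This is the upper bound.

\section{Preliminaries for the proof of $\gamma_K(E_N)\approx\AZ_N^{-1}$}\label{secprel}

\subsection{Notation}
We write $\|\cdot\|$ both for the $L^2(\mu)$ norm and for the operator norm on $L^2(\mu)$. For $j\leq N$, let $S_jf$ be the function which on each $Q\in\Delta_j$ equals the $\mu$-mean of $f$ over $Q$. For $j>N$ put $S_j=\Id$. The operators $D_j=S_{j+1}-S_j$ are mutually orthogonal projections.

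Intervals of scales are intervals of integers. For $0\leq n<N$ and $I\subset[0,N)$, set
$$\KK_nf(x)=\int_{Q_n(x)\setminus Q_{n+1}(x)}K(x-y)f(y)\,d\mu(y),\qquad\KK_I=\sum_{n\in I}\KK_n.$$
Let $\phi$ be the homothety, of ratio $\rho$, between two cubes $Q,Q'\in\Delta_n$. Then $\mu(\phi F)=\rho^s\mu(F)$ for $F\subset Q$. Since $K$ is homogeneous,
\begin{equation}\label{eqinv}
\KK_j1(\phi x)=\KK_j1(x)\qquad\text{for }x\in Q\cap E_N,\ j\geq n.
\end{equation}
In particular, $\KK_j1$ has mean $\beta_j$ on every cube of $\Delta_j$. Also $|\beta_j|\lesssim\theta_j$.

Put $\beta_N=0$. For an interval $I\subset[0,N]$ define
$$\AZ(I)=\Bigl(\sum_{n\in I}\theta_n^2\Bigr)^{1/2}+\max_{I'\subset I}\Bigl|\sum_{n\in I'}\beta_n\Bigr|,$$
where $I'$ runs over subintervals. This quantity is monotone and subadditive in $I$. Moreover, $\AZ(I)\lesssim\sum_{n\in I}\theta_n$ and $\AZ([0,N])=\AZ_N$.

\subsection{Unique continuation}
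Until the end of Section \ref{secup}, $K\not\equiv0$ is a kernel in a quasi-analytic class $(M_j)$. We call a smooth function $g$ on an open set \emph{tame} if for each compact subset there are $C$ and $k$ such that, on that subset,
$$|\partial^\alpha g|\leq C^{|\alpha|+1}M_{|\alpha|+k}\qquad\text{for all }\alpha.$$
The shifted sequence $(M_{j+k})_j$ is still logarithmically convex and quasi-analytic. So the Denjoy-Carleman theorem \cite[Theorem 1.3.8]{H}, applied on segments, gives the following: \emph{a tame function on a connected open set which vanishes to infinite order at one point is identically zero}.

The Fourier transform $\wh K$ is homogeneous of degree $s-d$ and smooth away from the origin.

\begin{lemma}\label{lemsymb}
The function $\wh K$ has no zero of infinite order in $\R^d\setminus\{0\}$. Hence its zero set is nowhere dense, and there is an integer $k_0$ such that
\begin{equation}\label{eqslow}
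\sup_{B(\xi,r)}|\wh K|\geq c\,r^{k_0}|\xi|^{s-d-k_0}\qquad\text{for }0<r\leq c|\xi|.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be any kernel and let $\chi$ be a cutoff equal to $1$ near $0$. Then $\chi H$ is integrable, and so are the derivatives of order $d$ of $(1-\chi)H$. Thus
\begin{equation}\label{eqhat}
\sup_{|\xi|=1}|\wh H(\xi)|\lesssim\max_{|\alpha|\leq d}\,\sup_{|x|=1}|\partial^\alpha H(x)|.
\end{equation}

Let $X$ be a skew-symmetric matrix and put $\DD=(Xx)\cdot\nabla$. This operator preserves homogeneity and commutes with the Fourier transform. We have
$$\partial^\alpha\DD H=\DD\partial^\alpha H+\sum_i\alpha_i\,(Xe_i)\cdot\nabla\partial^{\alpha-e_i}H,$$
and $|\alpha|M_{|\alpha|+j}\leq M_{|\alpha|+j+1}$. By \eqref{eqclass} and induction on $j$, it follows that on the unit sphere
$$|\partial^\alpha\DD^jK|\leq C^{|\alpha|+1}C_X^{\,j}M_{|\alpha|+j}.$$
Applying \eqref{eqhat} to $\DD^jK$, we see that $t\mapsto\wh K(e^{tX}\omega)$ is tame for every unit vector $\omega$. So if $\wh K$ vanished to infinite order at $\omega$, it would vanish on all great circles through $\omega$, and hence on $\R^d\setminus\{0\}$. This would force $K\equiv0$.

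By compactness there is $k_0$ such that $\max_{|\alpha|\leq k_0}|\partial^\alpha\wh K|\geq c$ on the unit sphere. Taylor's formula, together with the equivalence of norms on the polynomials of degree at most $k_0$, gives \eqref{eqslow} for $|\xi|=1$. The general case follows by homogeneity.
\end{proof}

\begin{lemma}\label{lemhol}
Let $u$ be a compactly supported distribution. If $K*u$ coincides with a tame function in a neighborhood of $\supp u$, then $u=0$.
\end{lemma}

\begin{proof}
Put $g=K*u$. Since $u$ has finite order, \eqref{eqclass} shows that $g$ is tame outside $\supp u$, with derivatives decaying at infinity like those of $K$. Together with the hypothesis, this gives $C$ and $k$, depending on $u$, such that
$$|\partial^\alpha g(x)|\leq C^{|\alpha|+1}M_{|\alpha|+k}\,(1+|x|)^{-s-|\alpha|}\qquad\text{for all }x\text{ and }\alpha.$$
The right side is integrable for $|\alpha|\geq d$. Hence
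$$|\xi|^j\,|\wh K(\xi)\,\wh u(\xi)|\leq C^{j+1}M_{j+k}\qquad\text{for }j\geq d.$$

Let $\omega$ be a unit vector with $\wh K(\omega)\neq0$ and $\wh K(-\omega)\neq0$. Then
$$\int_\R|t|^j\,|\wh u(t\omega)|\,dt\leq C_\omega^{j+1}M_{j+k+d+2}\qquad\text{for all }j\geq0.$$
Now $t\mapsto\wh u(t\omega)$ is the Fourier transform of the image of $u$ under $x\mapsto x\cdot\omega$. This image is therefore a tame function on $\R$ with compact support, so it vanishes. By Lemma \ref{lemsymb}, such directions $\omega$ are dense. Thus $\wh u=0$.
\end{proof}

\section{Proof of $\gamma_{K,+}(E_N)\gtrsim\AZ_N^{-1}$}\label{seclow}

This section uses only the bounds for $K$ and $\nabla K$.

\begin{lemma}\label{lemop}
For $I=[p,q)\subset[0,N)$ we have
$$\|\KK_I\|\lesssim\AZ(I)\qquad\text{and}\qquad\|\KK_I(\Id-S_q)\|\lesssim\max_{n\in I}\theta_n.$$
\end{lemma}

\begin{proof}
The kernel of $\KK_n$ is supported on the sets $Q\times Q$ with $Q\in\Delta_n$. On such a set it is bounded by $C\ell(Q)^{-s}$. By \eqref{eqson}, it changes by at most $C2^{n-j}\ell(Q)^{-s}$ when $x$ or $y$ moves inside a cube of $\Delta_j$, $j\geq n$. Schur's test gives
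\begin{equation}\label{eqschur}
\|(\Id-S_j)\KK_n\|+\|\KK_n(\Id-S_j)\|\lesssim2^{n-j}\theta_n\qquad\text{for }j\geq n.
\end{equation}
This implies the second estimate.

Since $S_n\KK_nS_n=\beta_nS_n$, we can write
$$\KK_I=\sum_{n\in I}\beta_nS_n+\sum_{i\geq0}\sum_{n\in I}D_{n+i}\KK_n+\sum_{i\geq0}\sum_{n\in I}S_n\KK_nD_{n+i}.$$
The first operator acts on the range of $D_j$ as multiplication by $\sum_{n\in I,\,n>j}\beta_n$, and on constants as multiplication by $\sum_{n\in I}\beta_n$. So its norm is at most $\AZ(I)$. For fixed $i$, each of the two inner sums has norm at most $C2^{-i}(\sum_{n\in I}\theta_n^2)^{1/2}$. This follows from \eqref{eqschur} and the orthogonality of the $D_j$, using also the Cauchy-Schwarz inequality for the second sum. It remains to sum in $i$.
\end{proof}

Let $\KK f=K*(f\mu)$. Then $\KK=\KK_{[0,N)}+\sum_{Q\in\Delta_N}\chi_Q\KK\chi_Q$, and the last sum has norm at most $C\theta_N$ by Schur's test. Hence $\|\KK\|\lesssim\AZ_N$.

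The truncations of $\KK$ satisfy the same bound. Indeed, given $\ve>0$, let $\mathcal F$ be the family of maximal cubes of $\Delta$ which have side at most $\ve$ or belong to $\Delta_N$. The operator $\KK-\sum_{Q\in\mathcal F}\chi_Q\KK\chi_Q$ has norm at most $2\|\KK\|$. Its kernel differs from $K(x-y)\chi_{|x-y|>\ve}$ only if $\delta\ve\leq|x-y|\leq\sqrt d\,\ve$, or if $x$ and $y$ lie in the same cube of $\Delta_N$. By \eqref{eqgrowth} and Schur's test, this difference contributes at most $C\max_n\theta_n$ to the norm.

We now use the following theorem of Nazarov, Treil and Volberg \cite{NTV} (see also \cite[Chapter 2]{Tbook}). \emph{Let $H$ be a kernel and $H_\ve=H\chi_{|x|>\ve}$. Let $\nu$ be a finite measure with $\nu(B(x,r))\leq\Lambda r^s$ for all $x,r$, and suppose that the operators $f\mapsto H_\ve*(f\nu)$ have norm at most $\Lambda$ on $L^2(\nu)$ for all $\ve>0$. Then $\nu\{|H_\ve*\sigma|>t\}\leq C_H\Lambda\,|\sigma|(\R^d)/t$ for every complex measure $\sigma$ and all $\ve,t>0$.}

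Let $\sigma$ be a $\C^l$-valued measure of total variation $1$, and put $G(y)=\int K(x-y)\cdot d\sigma(x)$. This integral converges absolutely $\mu$-a.e., because $\mu$ has a bounded density. Applying the theorem to the components of $K(-x)$ and letting $\ve\to0$, we find $C_1$ such that
\begin{equation}\label{eqweak}
\mu\{|G|\leq C_1\AZ_N\}\geq1/2.
\end{equation}

We conclude with the duality argument of Davie and {\O}ksendal \cite{DO}. The functions $K*(h\mu)$ with $0\leq h\leq1$ and $\int h\,d\mu\geq1/2$ form a convex subset of $C_0(\R^d,\C^l)$. Suppose that all of them have sup norm at least $2C_1\AZ_N$. By the Hahn-Banach theorem there is $\sigma$ as above with ${\rm Re}\int hG\,d\mu\geq2C_1\AZ_N$ for all such $h$. This is false when $h$ is the indicator function of the set in \eqref{eqweak}. So some such $h$ satisfies $\|K*(h\mu)\|_\infty<2C_1\AZ_N$, and therefore $\gamma_{K,+}(E_N)\geq(4C_1\AZ_N)^{-1}$.

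\section{Proof of $\gamma_K(E_N)\lesssim\AZ_N^{-1}$}\label{secup}

\subsection{The main lemma}\label{secmain}
For $Q\in\Delta$ and $t>0$, let $Q(t)$ be the open $t\delta\ell(Q)$-neighborhood of $Q$. If $T$ is supported on $E_N$, let $T_Q$ be the part of $T$ supported on $Q$. This is well defined by \eqref{eqson}. We will prove the following two results.

\begin{lemma}[Localization]\label{lemloc}
There is an integer $k_2$ such that, for every $T$ admissible for $E_N$ and every $Q\in\Delta$:
\begin{itemize}
\item[(a)] $|\langle T_Q,\psi\rangle|\lesssim\ell(Q)^s\max_{|\alpha|\leq k_2}\ell(Q)^{|\alpha|}\sup_{Q(1/4)}|\partial^\alpha\psi|$ for all $\psi$ smooth in $Q(1/4)$;
\item[(b)] $\|K*T_Q\|_\infty\lesssim1$, and $|K*(T-T_Q)|\lesssim1$ on $Q$.
\end{itemize}
\end{lemma}

Taking $\psi=1$ in (a) and summing over $Q\in\Delta_n$, we get
\begin{equation}\label{eqmax}
\gamma_K(E_N)\lesssim\theta_n^{-1}\qquad\text{for all }n\leq N.
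\end{equation}

\begin{lemma}[Main lemma]\label{lemmain}
Let $T$ be admissible for $E_N$, with $\gamma:=\langle T,1\rangle>0$. Suppose that, for some $m\leq N$ and $B\geq1$,
$$|\langle T_Q,1\rangle|\leq B\,\gamma\,\mu(Q)\qquad\text{for all }Q\in\Delta_m.$$
Then $\gamma\,\AZ([0,m])\leq C(B)$.
\end{lemma}

\begin{proof}[\bf Proof of $\gamma_K(E_N)\lesssim\AZ_N^{-1}$ using Lemmas \ref{lemloc} and \ref{lemmain}]
Fix $N_0$. Let $\Gamma$ be the supremum of $\gamma_K(E_N)\AZ_N$ over all $N\leq N_0$ and all sequences of patterns. By \eqref{eqmax}, $\Gamma\lesssim N_0+1$, so $\Gamma$ is finite. We have to bound it independently of $N_0$.

Choose $E_N$ and an admissible $T$ with $\gamma=\langle T,1\rangle\geq\Gamma/(2\AZ_N)$. Let $m$ be the largest index such that $\AZ([m,N])\geq\AZ_N/2$. By subadditivity, $\AZ([0,m])\geq\AZ_N/2$ too.

For $Q\in\Delta_m$, the set $E_N\cap Q$ is a homothetic copy, with ratio $\ell(Q)$, of the set built from $\PP_{m+1},\ldots,\PP_N$. The numbers $\theta_j$ and $\beta_j$ of the latter set are $\theta_{m+j}/\theta_m$ and $\beta_{m+j}/\theta_m$. By Lemma \ref{lemloc}(b), the homogeneity of $\gamma_K$ and the definition of $\Gamma$,
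$$|\langle T_Q,1\rangle|\leq C\gamma_K(E_N\cap Q)\leq\frac{C\,\Gamma\,\theta_m\ell(Q)^s}{\AZ([m,N])}\leq4C\gamma\,\mu(Q).$$
So Lemma \ref{lemmain} applies with $B$ independent of $N_0$. It gives
$$\Gamma\leq2\gamma\AZ_N\leq4\gamma\,\AZ([0,m])\lesssim1.\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{lemloc}}
After convolving with an approximate identity, it suffices to treat a smooth function $T$ supported in $\bigcup_{Q\in\Delta_N}Q(1/8)$ with $|K*T|\leq1$. Now $T_Q=T\chi_{Q(1/8)}$. With $k_0$ as in \eqref{eqslow}, put $k_1=k_0+d$ and $k_2=k_1+d+1$. Define
$$L=\max_{Q\in\Delta}\,\sup_\xi\frac{|\wh{T_Q}(\xi)|}{\ell(Q)^s\,(1+\ell(Q)|\xi|)^{k_1}}<\infty.$$

\medskip\noindent{\bf Step 1.} \emph{The estimates {\rm(a)} and {\rm(b)} hold with constant $C(1+L)$.}

For (a), multiply $\psi$ by a cutoff which equals $1$ on $Q(1/8)$ and is supported in $Q(1/4)$, and use Parseval's formula. From (a) and \eqref{eqclass} we get, for $x\notin Q(1/2)$,
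\begin{equation}\label{eqout}
|\partial^\alpha K*T_Q(x)|\leq C^{|\alpha|+1}M_{|\alpha|+k_2}\,L\,\ell(Q)^s\dist(x,Q)^{-s-|\alpha|}.
\end{equation}

Let $Q=Q_n\subset Q_{n-1}\subset\dots\subset Q_0$ be the ancestors of $Q$. The function $T-T_Q$ is the sum, over $0\leq j<n$, of the functions $T_P$ with $P$ a son of $Q_j$ other than $Q_{j+1}$. Such a cube $P$ is at distance at least $\delta\ell(Q_j)/2$ from $Q(1)$. We apply \eqref{eqout} to each $P$ and sum a geometric series. For $|\alpha|\geq1$ this gives
\begin{equation}\label{eqfar}
|\partial^\alpha K*(T-T_Q)|\leq C^{|\alpha|+1}M_{|\alpha|+k_2}\,L\,\ell(Q)^{-|\alpha|}\qquad\text{on }Q(1).
\end{equation}

On $Q(1)\setminus Q(1/2)$ we have $|K*(T-T_Q)|\leq1+CL$, by \eqref{eqout}. By \eqref{eqfar}, the same bound holds on all of $Q(1)$. Hence $|K*T_Q|\leq2+CL$ on $Q(1)$. Outside $Q(1)$ we use \eqref{eqout}.

\medskip\noindent{\bf Step 2.} \emph{We have $L\lesssim1$.}

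Assume $L\geq1$, and let $Q=z+\ell Q^0$ attain the maximum defining $L$. Replacing $T(x)$ by $\ell^{d-s}T(z+\ell x)$, we may suppose that $Q=Q^0$. Choose $\xi_0$ with $|\wh{T_Q}(\xi_0)|\geq\frac12L(1+|\xi_0|)^{k_1}$. We first show that $|\xi_0|\lesssim1$.

We have $T_Q=\chi T_Q$ for a fixed cutoff $\chi$. Writing $\wh{T_Q}$ as a convolution with $\wh\chi$, we obtain
\begin{equation}\label{eqbern}
|\nabla\wh{T_Q}(\xi)|\lesssim L\,(1+|\xi|)^{k_1}.
\end{equation}
So $|\wh{T_Q}|\geq\frac14L(1+|\xi_0|)^{k_1}$ on a ball $B(\xi_0,r)$ with $r\approx1$. On the other hand, $K*T_Q$ is bounded by $CL$ and satisfies \eqref{eqout}. Arguing as for \eqref{eqhat}, we get $|\wh K\,\wh{T_Q}|\lesssim L$ for $|\xi|\geq1$. If $|\xi_0|$ is large, \eqref{eqslow} now yields $|\xi_0|^{s-d-k_0+k_1}=|\xi_0|^s\lesssim1$, as claimed.

Suppose that there is a sequence of examples with $L\to\infty$, normalized as above. By \eqref{eqbern}, along a subsequence the functions $\wh{T_Q}/L$ converge locally uniformly. Thus $T_Q/L$ converges to a distribution $u$ supported in the closure of $Q^0(1/8)$. Since $|\xi_0|\lesssim1$, we have $u\neq0$. By Step 1 and \eqref{eqfar}, along a further subsequence $K*(T-T_Q)/L$ converges on $Q^0(1)$ to a tame function $h$. Since $K*T/L\to0$ uniformly, $K*u=-h$ on $Q^0(1)$. This contradicts Lemma \ref{lemhol}.\qed

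\subsection{Good scales. The key lemma}
Let $I=[p,q)\subset[0,N)$. We say that $n\in I$ is \emph{good} if
$$\theta_j\leq(3/2)^{|j-n|}\,\theta_n\qquad\text{for all }j\in I.$$
Given $j\in I$, let $n\in I$ maximize $(2/3)^{|n-j|}\theta_n$. Then $n$ is good, by the triangle inequality, and $\theta_j\leq(2/3)^{|n-j|}\theta_n$. Therefore
\begin{equation}\label{eqgood}
\sum_{j\in I}\theta_j^2\lesssim\sum_{n\in I\text{ good}}\theta_n^2.
\end{equation}

\begin{lemma}[Key lemma]\label{lemkey}
There is an integer $J=J(d,s,\delta,K)$ with the following property. Let $I=[p,q)\subset[0,N)$, let $n\in I$ be good with $n+J\leq q$, and let $Q\in\Delta_n$. Then $Q$ contains two cubes of $\Delta_{n+J}$ on which the $\mu$-means of $f=\KK_I1$ differ by at least $\theta_n/J$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for every $J$. We will let $J\to\infty$ along subsequences, omitting $J$ from the notation.

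Apply a homothety and multiply $\mu$ by a constant, so that $Q=Q^0$ and $\mu(Q)=1$. This divides $f$ and all the $\theta_j$ by $\theta_n$. So now $\theta_j\leq(3/2)^{|j-n|}$ for $j\in I$, and the means of $f$ on the cubes of $\Delta_{n+J}$ inside $Q$ differ by less than $1/J$. Let $Q=Q_n\subset\dots\subset Q_p$ be the ancestors of $Q$ up to generation $p$, and let $\nu$ be the restriction of $\mu$ to $Q_p$.

\medskip\noindent{\bf Step 1: the blow-up.}
If $P\in\Delta_{n+i}$ is contained in $Q$ and $0\leq i<J$, then by \eqref{eqson}
$$\ell(P)^s=\mu(P)/\theta_{n+i}\geq(2c_0/3)^i.$$
So we may assume that, for each $i\geq1$, the pattern $\PP_{n+i}$ converges to a family of cubes with positive side lengths. This limit is again a pattern.

For $r=1,2,\ldots$, let $Q^{(r)}$ be the largest of the cubes $Q_n,\ldots,Q_p$ with side at most $r$. It lies at most $\log_2r$ generations above $Q$. By (P2), the cubes in the intermediate patterns have side at least $\delta/r$. The rest of $\nu$ is at distance at least $\delta r$ from $Q^{(r)}$. Moreover, since $0\in Q$ and $\ell(Q_j)\geq2^{n-j}$,
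\begin{equation}\label{eqtail}
\int_{\R^d\setminus Q^{(r)}}\frac{d\nu(y)}{|y|^{s+1}}\lesssim\sum_{j:\,\ell(Q_j)>r}\frac{\theta_j}{\ell(Q_j)}\leq\sum_{j\leq n}\frac{(3/2)^{n-j}}{r^{1/4}\,2^{3(n-j)/4}}\lesssim r^{-1/4}.
\end{equation}

By a diagonal argument we may assume that, for each $r$, the cube $Q^{(r)}$ and all the patterns below it converge. Then $\nu|_{Q^{(r)}}$ converges weakly to a measure whose support $Z_r$ is a homothetic copy of a set of the form $E_\infty$. Thus $\nu$ converges vaguely to a measure $\nu_*$ with support $Z=\bigcup_rZ_r$, and
\begin{equation}\label{eqsep}
\dist(Z_r,Z\setminus Z_r)\geq\delta r.
\end{equation}
Each $Z_r$ has topological dimension zero. It also has Lebesgue measure zero, because by (P1) every pattern omits a fixed proportion of the volume of $Q^0$.

\medskip\noindent{\bf Step 2: comparing two sons.}
Let $R,R'$ be sons of $Q$, and let $\phi$ be the homothety with $\phi R=R'$. Its ratio $\rho$ lies in $[\delta,1/\delta]$. Denote the limits by $R_*$, $R'_*$, $\phi_*$, $\rho_*$. Define signed measures by
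$$\sigma(F)=\rho^{-s}\nu(\phi F)-\nu(F),\qquad\sigma_*(F)=\rho_*^{-s}\nu_*(\phi_*F)-\nu_*(F).$$
The two terms of $\sigma$ agree on $R$. So, by \eqref{eqson}, $\sigma$ vanishes in the $\delta^2$-neighborhood of $R$.

For $x\in R\cap\supp\nu$ we have $\sum_{j=p}^n\KK_j1(x)=\int_{\R^d\setminus R}K(x-y)\,d\nu(y)$, and similarly on $R'$. By \eqref{eqinv}, the scales $j>n$ contribute equally to $f(\phi x)$ and to $f(x)$. Hence
$$f(\phi x)-f(x)=K*\sigma(x)\qquad\text{for }x\in R\cap\supp\nu.$$
It follows that the mean of $K*\sigma$ on each cube of $\Delta_{n+J}$ inside $R$ has modulus at most $1/J$. By \eqref{eqtail}, $|\nabla K*\sigma|\lesssim1$ in the $\delta^2/2$-neighborhood of $R$. Since these cubes have side at most $2^{-J}$, we deduce that $K*\sigma(x)\to0$ for every $x\in Z\cap R_*$.

Fix $x_0\in Z\cap R_*$ and put
$$H(x)=\int\bigl[K(x-y)-K(x_0-y)\bigr]\,d\sigma_*(y),\qquad x\notin\supp\sigma_*.$$
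By \eqref{eqtail} and \eqref{eqclass}, the integral converges and $H$ is tame. Also by \eqref{eqtail}, $K*\sigma(x)-K*\sigma(x_0)\to H(x)$ near $R_*$. Therefore $H=0$ on $Z\cap R_*$.

\medskip\noindent{\bf Step 3: $\sigma_*=0$.}
Let $g$ be a real function which is smooth near $R_*$ and vanishes on $Z\cap R_*$. We claim that $\nabla g$ also vanishes there. Take $x\in Z\cap R_*$ and a small cube $P\ni x$ of the limit construction. By (P3), there are $y,y'\in Z\cap P$ with $\nabla g(x)\cdot(y-y')\geq\delta\ell(P)|\nabla g(x)|$. Since $g(y)=g(y')$, the left side is $O(\ell(P)^2)$. Letting $\ell(P)\to0$ proves the claim. Iterating it, we see that $H$ vanishes to infinite order at $x_0$.

The closed set $\supp\sigma_*$ is contained in $Z\cup\phi_*^{-1}Z$, so it has Lebesgue measure zero. We use two classical facts \cite[Theorems II\,2 and IV\,4]{HW}: a countable union of closed zero dimensional sets is zero dimensional, and a set of dimension at most $d-2$ does not disconnect $\R^d$. They show that $\R^d\setminus\supp\sigma_*$ is connected. Hence $H$ vanishes on this set, that is, almost everywhere.

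Suppose that $\sigma_*\neq0$. Being zero dimensional, $\supp\sigma_*$ has a non empty compact subset $F$ which is relatively open. Put $u=\sigma_*|_F$, so that $u\neq0$. For almost every $x$,
$$K*u(x)=K*u(x_0)-\int_{\R^d\setminus F}\bigl[K(x-y)-K(x_0-y)\bigr]\,d\sigma_*(y).$$
The right side is tame in a neighborhood of $F$. This contradicts Lemma \ref{lemhol}. So $\sigma_*=0$, and in particular $\phi_*Z=Z$.

\medskip\noindent{\bf Step 4: the contradiction.}
Let $\mathcal G$ be the group generated by the maps $\phi_*$ for all pairs of sons of $Q$. It preserves $Z$. It contains no translation by a vector $v\neq0$. Indeed, otherwise \eqref{eqsep} with $r>|v|/\delta$ would give $Z_r+v\subset Z_r$, which is impossible for a non empty compact set.

Commutators of homotheties are translations, so $\mathcal G$ is abelian. Any element other than the identity has a unique fixed point, and this point is then fixed by all of $\mathcal G$. Thus the orbits of $\mathcal G$ lie on lines. In particular, the centers of the cubes in the limit of $\PP_{n+1}$ are collinear. As $d\geq2$, this contradicts (P3).
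\end{proof}

\begin{lemma}\label{lemvar}
For every non empty interval $I\subset[0,N)$,
$$\AZ(I)\lesssim\max_{I'\subset I}\|\KK_{I'}1\|+\max_{n\in I}\theta_n,$$
where $I'$ runs over the subintervals of $I$.
\end{lemma}

\begin{proof}
First, $|\sum_{n\in I'}\beta_n|=|\int\KK_{I'}1\,d\mu|\leq\|\KK_{I'}1\|$. Next, let $I=[p,q)$ and $f=\KK_I1$. If $n$ is good and $n+J\leq q$, then Lemma \ref{lemkey} and \eqref{eqson} give
$$\sum_{j=n}^{n+J-1}\|D_jf\|^2=\|S_{n+J}f-S_nf\|^2\geq c_0^J\,\frac{\theta_n^2}{4J^2}.$$
Each $j$ occurs for at most $J$ values of $n$, and fewer than $J$ scales $n\in I$ have $n+J>q$. By \eqref{eqgood}, $\sum_{n\in I}\theta_n^2\lesssim\|f\|^2+\max_{n\in I}\theta_n^2$.
\end{proof}

\subsection{Proof of Lemma \ref{lemmain}}
Let $k\in[0,m]$ maximize $(3/2)^k\theta_k$. Then
\begin{equation}\label{eqk}
\theta_n\leq(3/2)^{k-n}\theta_k\qquad\text{for }0\leq n\leq m.
\end{equation}
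By \eqref{eqk} and \eqref{eqmax}, $\AZ([k,m])\lesssim\theta_k\lesssim1/\gamma$. So it remains to bound $\AZ([0,k))$. Define
$$b=\sum_{R\in\Delta_k}\frac{\langle T_R,1\rangle}{\gamma\,\mu(R)}\,\chi_R.$$
Then $\int b\,d\mu=1$ and $|b|\leq B$. We claim that
\begin{equation}\label{eqb}
|\KK_Ib|\lesssim1/\gamma\quad\text{on }E_N,\qquad\text{for every interval }I\subset[0,k).
\end{equation}

It is enough to consider $I=[0,j)$ with $j\leq k$. Fix $x\in E_N$. Let $n<j$, and let $R\in\Delta_k$ be contained in $Q_n(x)\setminus Q_{n+1}(x)$. Put
$$\psi_R(y)=K(x-y)-\frac1{\mu(R)}\int_RK(x-z)\,d\mu(z).$$
For $|\alpha|\leq k_2$ we have $\ell(R)^{|\alpha|}|\partial^\alpha\psi_R|\lesssim\ell(R)\,\ell(Q_n(x))^{-s-1}$ on $R(1/4)$. By Lemma \ref{lemloc}(a),
$$\Bigl|K*T_R(x)-\gamma\int_RK(x-z)\,b(z)\,d\mu(z)\Bigr|=|\langle T_R,\psi_R\rangle|\lesssim2^{n-k}\frac{\ell(R)^s}{\ell(Q_n(x))^s}.$$
The sum of $\ell(R)^s$ over the cubes $R\in\Delta_k$ inside $Q_n(x)$ equals $\ell(Q_n(x))^s\,\theta_n/\theta_k$. Summing over $R$ and $n$, and using \eqref{eqk}, we get
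$$\bigl|K*(T-T_{Q_j(x)})(x)-\gamma\,\KK_{[0,j)}b(x)\bigr|\lesssim\sum_{n<k}2^{n-k}\frac{\theta_n}{\theta_k}\leq\sum_{n<k}(3/4)^{k-n}\lesssim1.$$
Now \eqref{eqb} follows from Lemma \ref{lemloc}(b).

Next we replace $b$ by the constant $1$. For $I=[p,q)\subset[0,k)$, write
$$\KK_Ib=(S_pb)\,\KK_I1+\KK_I(S_qb-S_pb)+\KK_I(b-S_qb).$$
By \eqref{eqinv}, $|\KK_I1|^2$ has the same mean on all the cubes of $\Delta_p$. So the first term has norm $\|S_pb\|\,\|\KK_I1\|\geq\|\KK_I1\|$. By \eqref{eqb}, Lemma \ref{lemop} and \eqref{eqmax},
$$\|\KK_I1\|\lesssim B/\gamma+\AZ(I)\,\|S_qb-S_pb\|.$$
The right side can only decrease when $I$ is replaced by a subinterval. Thus Lemma \ref{lemvar} and \eqref{eqmax} give
$$\AZ(I)\leq C_2B/\gamma+C_2\,\AZ(I)\,\|S_qb-S_pb\|.$$
Consequently,
\begin{equation}\label{eqblock}
\AZ([p,q))\leq2C_2B/\gamma\qquad\text{whenever }\|S_qb-S_pb\|\leq(2C_2)^{-1}.
\end{equation}

Finally we define stopping scales. Put $p_0=0$. Given $p_i<k$, let $p_{i+1}$ be the least $q>p_i$ such that $q=k$ or $\|S_qb-S_{p_i}b\|>(2C_2)^{-1}$. The functions $S_{p_{i+1}}b-S_{p_i}b$ are orthogonal and $\|b\|\leq B$. So there are at most $4C_2^2B^2+1$ intervals $[p_i,p_{i+1})$. We apply \eqref{eqblock} to $[p_i,p_{i+1}-1)$ and \eqref{eqmax} to the remaining scale. This gives $\AZ([p_i,p_{i+1}))\lesssim B/\gamma$ for each $i$. By subadditivity, $\AZ([0,k))\lesssim B^3/\gamma$. This proves Lemma \ref{lemmain}, and with it Theorem \ref{teo2}.\qed

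\section{Proof of Theorem \ref{teo3}}\label{secex}

Let $k$ be a large integer and $\lambda=k^{-(d-1)/s}$. Since $s<d-1$, we may assume that $\lambda\leq1/(2k)$. Divide $[0,1]^{d-1}$ into $k^{d-1}$ congruent cells. Centered over each cell, place one cube of side $\lambda$ in $Q^0$, touching the bottom or the top face according to a checkerboard coloring. Every vertex of $Q^0$ is within $C/k$ of one of these cubes. So, for $k$ large, they form a pattern with $\delta=1/(2k)$.

Use this pattern at all steps. Then $\theta_n=1$ for all $n$. By \eqref{eqgrowth}, $E_\infty$ supports a probability measure $\mu_\infty$ with $\mu_\infty(B(x,r))\lesssim r^s$. If $\pi$ is the projection onto the first $d-1$ coordinates, then
\begin{equation}\label{eqgraph}
|\pi(y-y')|\geq\frac\delta{\sqrt d}\,|y-y'|\qquad\text{for }y,y'\in E_\infty.
\end{equation}

Consider the double cone $V=\{x:|\pi x|\leq\ve|x|\}$, with $\ve=\delta/(4\sqrt d)$. As $(M_j)$ is not quasi-analytic, there is a function $\psi\geq0$, $\psi\not\equiv0$, supported in a small ball around $e_d$ contained in $V$, such that $|\partial^\alpha\psi|\leq C^{|\alpha|+1}M_{|\alpha|}$. One can take a product of the one dimensional functions from \cite[Theorem 1.3.5]{H}. Then
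$$K(x)=\int_0^\infty\bigl[\psi(tx)-\psi(-tx)\bigr]\,t^{s-1}\,dt$$
is a non zero odd kernel of class $(M_j)$ which vanishes outside $V$.

Let $x\notin E_\infty$, and suppose that $y,y'\in E_\infty\cap(x+V)$ satisfy $|y'-x|\geq2|y-x|$. Then
$$|\pi(y-y')|\leq\tfrac32\,\ve\,|y'-x|\leq3\ve\,|y-y'|,$$
which contradicts \eqref{eqgraph}. Hence $E_\infty\cap(x+V)$ is contained in an annulus $r\leq|y-x|\leq2r$, and so $|K*\mu_\infty(x)|\lesssim1$. Since $E_\infty$ has Lebesgue measure zero, $\gamma_{K,+}(E_\infty)>0$.\qed

\section{Open problems}

\noindent{\bf 1) General compact sets.}
We have not settled the conjecture that $\gamma_s\approx\Cw$ on all compact sets for non integer $s$. Nor have we answered the question in \cite[Section 6]{T} on corner sets whose pattern changes from cube to cube. Step 2 of the key lemma needs two nearby pieces of the measure which are exact homothetic copies of each other, and a general measure has none. In view of \cite{JN}, a solution of the conjecture must use more about the Riesz kernel than its analyticity.

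\medskip\noindent{\bf 2) Separation and rotations.}
Our constants depend on $\delta$. Does Theorem \ref{teo2} hold for corner sets uniformly in $0<\lambda_n\leq1/2$? Does Theorem \ref{teo1} remain true if the sons are placed by arbitrary similarities instead of homotheties?

\medskip\noindent{\bf 3) Smooth kernels in large dimension.}
The set in Section \ref{secex} lies on a Lipschitz graph, which restricts that construction to $s<d-1$. We do not know whether, for $s\geq d-1$, Theorem \ref{teo1} holds for all non zero odd $C^\infty$ kernels.

\end{document}
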